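\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prp}{Proposition}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Rmk}{Remark}

\title{Statistical mechanics of Dense Associative Memories of large order:\\ exact free energy and sharp retrieval region}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dense associative memories (DAMs) are neural networks whose $N$ neurons interact in groups of $p$. Their high-storage phase diagram is usually derived by assuming replica symmetry, Gaussian cross-talk and a single retrieved pattern. We derive it without these assumptions when $p\to\infty$, at any rate up to $p\propto N$, and for the exponential Hopfield model. We compute the free energy at every temperature and determine exactly the region in which a pattern is enclosed by a free-energy barrier. As a consequence, the storage capacity at fixed order is $(1+o_p(1))N^{p-1}/(2(2p-3)!!\log p)$. Without self-interactions, we obtain the large-$p$ capacity predicted by Gardner in 1987.
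\end{abstract}

\section{Introduction}

Many tasks in artificial intelligence require a network to store a large collection of items and to recall one of them from a partial cue. The basic example is the Hopfield model \cite{Hop}. Since the work of Amit, Gutfreund and Sompolinsky \cite{AGS}, statistical mechanics has been the main tool for predicting when such a network works. The prediction takes the form of a phase diagram, in which the temperature $T$ and the number $K$ of stored patterns select an ergodic, a spin-glass or a retrieval phase.

Dense Associative Memories (DAMs) \cite{BV,Gar,KH} replace the quadratic energy of the Hopfield model by
\[
H(\sigma)=-N\sum_{\mu=1}^K f(m_\mu(\sigma)),
\]
where $m_\mu$ is the overlap with the $\mu$-th pattern. The choice $f(m)=m^p$ allows $K$ to be of order $N^{p-1}$, and an exponential $f$ allows $K$ to be exponential in $N$ \cite{Dem}. The interest of these models thus lies largely in the behaviour at high order.

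Most of what is known about their phase diagram rests on an ansatz. Gardner \cite{Gar} studied the model without self-interactions. Writing $K=2\alpha_GN^{p-1}/p!$, she found that for $p\to\infty$ the patterns are ground states when $\alpha_G<1/(4\log2)$. In the replica-symmetric (RS) approximation, she predicted that they remain metastable up to $\alpha_G\sim p/(4\log p)$. Agliari, Fachechi and Marullo \cite{AFM} mapped the order parameters of the model $f(m)=m^p$ to a Burgers-type system, whose characteristics give self-consistency equations and phase diagrams. Their derivation assumes RS, a single retrieved pattern, and the replacement of products of pattern entries by Gaussian variables. Further physical analyses treat replica symmetry breaking \cite{AAAB}, self-interactions \cite{SK} and exponential storage \cite{LM,AABS,OT}.

Rigorous results are fewer. For $p=2$, the limit free energy was recently shown to exist \cite{BD} and was identified \cite{ABC}. For higher orders, Newman \cite{New} proved that the patterns are enclosed by energy barriers when $K/N^{p-1}$ is small, and Demircigil et al.\ \cite{Dem} gave sufficient conditions for retrieval without errors. The closest work to ours is by Bovier and Niederhauser \cite{BN}. They showed that, when $N\to\infty$ and then $p\to\infty$, the free energy of Gardner's model tends to that of the random energy model (REM). In their scaling a pattern lowers the energy only by $N/\sqrt{p!}$, so retrieval disappears in the limit.

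In the present paper we determine the phase diagram for large $p$, retrieval included, without any ansatz. We allow $p$ to grow with $N$ at any rate up to $p\propto N$, and we measure the storage by the load $\alpha=KN\,\E f^2$. There are two main results.
\begin{itemize}
\item The free energy is an explicit maximum over the number $j$ of retrieved patterns (Theorem~\ref{thm:eq}). Only $j=0,1$ occur when $K$ is subexponential. When $K$ grows exponentially faster than $2^{N/2}$, the single-pattern assumption fails and there is a cascade of transitions to $j\ge2$.
\item The free-energy profile around a pattern is explicit (Theorem~\ref{thm:pot}) and gives the exact boundary of the retrieval region (Theorem~\ref{thm:reg}). For $f(m)=m^p$ and $p=o(N)$, with $(\alpha,T)=(a,\tau)\,p/\log p$, this boundary is
\[
a=1\quad(0\le\tau\le1),\qquad a=\tau(2-\tau)\quad(1\le\tau\le2).
\]
\end{itemize}
The second result also gives the asymptotics of the storage capacity at fixed $p$, in Newman's sense, and proves Gardner's prediction for that notion of capacity (Corollary~\ref{cor:fixed}). All the results are asymptotic in $p$: we do not solve the model at a given small order such as $p=4$.

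The paper is organised as follows. Section~\ref{sec:gen} defines the models. Section~\ref{sec:rem} collects two facts about Gaussian systems. Section~\ref{sec:noise} proves that the cross-talk can be replaced by a Gaussian field. Section~\ref{sec:dam} applies these tools to DAMs. The longer computations are in the appendices.

\section{Generalities and notation}\label{sec:gen}

The configurations are $\sigma\in\Sigma_N=\{-1,+1\}^N$, and the patterns $\xi^1,\dots,\xi^K$ are independent and uniform on $\Sigma_N$. The Mattis magnetizations are $m_\mu(\sigma)=N^{-1}\sum_i\xi_i^\mu\sigma_i$. Their law does not depend on $\sigma$, and $m$ denotes a variable with this law. We write
\[
I(m)=\tfrac{1+m}2\log(1+m)+\tfrac{1-m}2\log(1-m).
\]
Limits are taken along any sequence of sizes $N\to\infty$. The abbreviation w.h.p.\ means with probability tending to one.

\begin{Def}\label{def:model}
Let $p=p_N\to\infty$ with $p/N\to\gamma\in[0,\infty)$, and let $K=K_N\ge1$. The Hamiltonian is
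\[
H(\sigma)=-N\sum_{\mu=1}^K\big[f(m_\mu(\sigma))-\E f\big],
\]
where $f$ is one of the following functions:
\begin{itemize}
\item[(P)] $f(m)=m^p$, with $p$ even;
\item[(G)] $f(m_\mu(\sigma))=\binom Np^{-1}\sum_{i_1<\dots<i_p}\xi^\mu_{i_1}\sigma_{i_1}\cdots\xi^\mu_{i_p}\sigma_{i_p}$, with $p$ even and $\gamma=0$;
\item[(E)] $f(m)=e^{p(m-1)}$, with $\gamma>0$.
\end{itemize}
The load and the storage exponent are $\alpha_N=KN\,\E f^2$ and $\kappa_N=N^{-1}\log K$.
\end{Def}

\begin{Rmk}\label{rmk:load}
Up to an additive constant, (P) is the model of \cite{KH,AFM}. Model (G) is Gardner's; its sum is symmetric in the variables $\xi_i^\mu\sigma_i$, so it is a function of $m_\mu$. Model (E) is the exponential Hopfield model \cite{Dem,AABS}. In all cases $|f|\le1=f(1)$ and $\E f^2=O(N^{-2})$.

At fixed $p$, one has $\alpha_N\sim(2p-1)!!\,K/N^{p-1}$ for (P) and $\alpha_N\sim p!\,K/N^{p-1}$ for (G). In the setting of Definition~\ref{def:model}, Stirling's formula shows that $\kappa_c=-\lim N^{-1}\log\E f^2$ equals
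\[
\inf_{0<m<1}\{I(m)-2\gamma\log m\}\ \text{ for (P)},\qquad 0\ \text{ for (G)},\qquad \log\frac2{1+e^{-4\gamma}}\ \text{ for (E)}.
\]
Thus $\kappa_c<\log2$, and $\kappa_c=0$ when $\gamma=0$. If $\alpha_N=O(N)$, then $\limsup\kappa_N\le\kappa_c$.
\end{Rmk}

For a real function $Y$ on a finite set $\A$, we put
\[
\F_T(Y;\A)=T\log\sum_{\sigma\in\A}e^{Y(\sigma)/T}\quad(T>0),\qquad \F_0(Y;\A)=\max_\A Y.
\]
This is a convex function of $T$, and its derivative is the entropy of the Boltzmann measure. In particular,
\begin{equation}\label{eq:sand}
0\le\F_{T'}(Y;\A)-\F_T(Y;\A)\le(T'-T)\log|\A|\qquad(0\le T\le T').
\end{equation}

\begin{Def}
We denote by $A_N=N^{-1}\F_T(-H;\Sigma_N)$ minus the free energy per neuron, and by $\omega$ the Boltzmann measure. A pattern $\mu$ is $\eps$-\emph{condensed} at $\sigma$ if $|m_\mu(\sigma)|>1-\eps$, and $n_\eps(\sigma)$ is the number of such patterns. If $S_d$ is the Hamming sphere of radius $d$ around $\xi^1$, we set
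\[
\Delta_d=\F_T(-H;S_d)+H(\xi^1).
\]
\end{Def}

The quantity $-\Delta_d$ is the free-energy cost of moving to distance $d$ from the pattern, a potential of Franz--Parisi type \cite{FP}. We say that there is a \emph{barrier} at distance $d$ if $\Delta_d<0$. At $T=0$ this means that every point of $S_d$ has higher energy than the pattern, which is Newman's criterion for storage \cite{New}.

\section{Random energy models: how to deal with Gaussian levels}\label{sec:rem}

This section recalls two classical results, with short proofs, in the form that we need.

\begin{Def}
For $T,s,v\ge0$, let
\[
\Phi_T(s,v)=\inf_{t>T}\Big\{ts+\frac v{2t}\Big\}=\max_{0\le s'\le s}\big\{T(s-s')+\sqrt{2s'v}\big\}
=\begin{cases}Ts+\dfrac v{2T}&\text{if }v<2sT^2,\\[4pt] \sqrt{2sv}&\text{otherwise.}\end{cases}
\]
Let $\chi(y)=1$ for $0\le y\le1$, $\chi(y)=y(2-y)$ for $1\le y\le2$, and $\chi(y)=0$ for $y\ge2$.
\end{Def}

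The function $\Phi$ is continuous and nondecreasing in each argument. For $\lambda>0$,
\begin{equation}\label{eq:hom}
\Phi_T(\lambda s,\lambda v)=\Phi_{\lambda T}(s,\lambda^2v)=\lambda\Phi_T(s,v).
\end{equation}
Maximizing $2t(z-ts)$ over $t>T$ gives, for $s,z>0$,
\begin{equation}\label{eq:level}
\Phi_T(s,v)<z\iff v<\frac{z^2}{2s}\,\chi\Big(\frac{2Ts}z\Big).
\end{equation}

\begin{Lem}[Derrida \cite{Der}]\label{lem:rem}
Let $g_1,\dots,g_n$ be independent standard Gaussians. Suppose that $M\to\infty$, $M^{-1}\log n\to s$, $v_M\to v$ and $\tau_M\to\tau$. Then, for any $\Theta=\Theta_M>0$,
\[
\frac1{\Theta M}\,\E\F_{\Theta\tau_M}\big(\Theta\sqrt{v_MM}\,g;\{1,\dots,n\}\big)\longrightarrow\Phi_\tau(s,v).
\]
\end{Lem}

\begin{proof}
By homogeneity we may take $\Theta=1$. For $t>\tau$ and large $M$, \eqref{eq:sand} and Jensen's inequality bound the expectation by $t\log n+v_MM/(2t)$. This is the upper bound.

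For the lower bound, note that $\F\ge\sqrt{v_MM}\,g_1$, whose $L^1$ norm is $o(M)$. This settles the case $s=0$. If $0<s'<s$, the number of $k$ with $g_k\ge\sqrt{2s'M}$ is binomial with mean $e^{M(s-s'+o(1))}$. It exceeds half its mean w.h.p., and then $\F\ge M(\tau(s-s')+\sqrt{2s'v}-o(1))$.
\end{proof}

\begin{Lem}[Sudakov--Fernique, see \cite{Cha1}]\label{lem:sf}
Let $\Gamma,\Gamma'$ be centred Gaussian fields on $\A$ such that
\[
D(\sigma,\sigma'):=\E(\Gamma(\sigma)-\Gamma(\sigma'))^2-\E(\Gamma'(\sigma)-\Gamma'(\sigma'))^2\ge0\quad\text{for all }\sigma,\sigma'.
\]
Then $\E\F_T(\Gamma;\A)\ge\E\F_T(\Gamma';\A)$ for every $T\ge0$.
\end{Lem}

\begin{proof}
Take the two fields independent and interpolate as in \cite{Gue}. For $T>0$, Gaussian integration by parts shows that the $u$-derivative of $\E\F_T(\sqrt u\,\Gamma+\sqrt{1-u}\,\Gamma';\A)$ is $1/(4T)$ times the quenched two-replica average of $D$. The case $T=0$ follows from \eqref{eq:sand}.
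\end{proof}

\section{The cross-talk: how to deal with non-retrieved patterns}\label{sec:noise}

We first need the correlations generated by one pattern, uniformly in $p$.

\begin{Def}
For $\sigma,\sigma'$ at Hamming distance $d$, let $r(d)=\E[f(m_1(\sigma))f(m_1(\sigma'))]/\E f^2$. Define
\[
\vartheta=1\ \text{ for (P) with }\gamma=0,\qquad\vartheta=2\ \text{ for (G)},\qquad\vartheta=\gamma^{-1}\log\cosh h\ \text{ if }\gamma>0.
\]
Here $h>0$ solves $h\tanh h=2\gamma$ for (P), and $h=2\gamma$ for (E).
\end{Def}

Since $\log\cosh h\le h\tanh h\le h$, we always have $0<\vartheta\le2$.

\begin{Lem}\label{lem:corr}
\begin{itemize}
\item[(a)] For every $x_1>0$, uniformly over $1\le d\le x_1N/p$ and with $x=pd/N$,
\[
1-f(1-2d/N)\sim1-e^{-2x},\qquad 1-r(d)\sim1-e^{-\vartheta x}.
\]
\item[(b)] For every $\delta>0$, $r(d)\to0$ uniformly over $\delta N\le d\le(1-\delta)N$.
\item[(c)] $\min f\ge-o(1)$.
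\end{itemize}
\end{Lem}

The proof is in Appendix~\ref{app:corr}. Next we separate the condensed patterns from the others, as is done for $p=2$ in \cite{BD,ABC}. Put
\[
\hat f=f\,\mathbf 1\{|f|\le N^{-2}\},\qquad y_\mu(\sigma)=N\big[\hat f(m_\mu(\sigma))-\E\hat f\big],\qquad X=\sum_{\mu=1}^Ky_\mu.
\]
The fields $y_\mu$ are i.i.d.\ and centred, with $|y_\mu|\le2/N$ and $\E X(\sigma)^2\le N\alpha_N$. The inequality $e^z\le1+z+\frac12z^2e^{|z|}$ therefore gives
\begin{equation}\label{eq:mgf}
\log\E e^{\lambda X(\sigma)}\le\tfrac12\lambda^2N\alpha_N\,e^{2|\lambda|/N}\qquad(\lambda\in\mathbb R).
\end{equation}

\begin{Prp}\label{prp:dec}
Assume $\alpha_N=O(N)$, and fix $\eps\in(0,1)$ with $I(1-\eps)>\kappa_c$. Define $R$ by
\begin{equation}\label{eq:dec}
-H(\sigma)=X(\sigma)+N\sum_{\mu:\,|m_\mu(\sigma)|>1-\eps}(f-\hat f)(m_\mu(\sigma))+R(\sigma).
\end{equation}
Then the following hold, uniformly in the configurations.
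\begin{itemize}
\item[(a)] For every fixed $\lambda>0$ and large $N$, $\E e^{\lambda|R(\sigma)|}\le2$.
\item[(b)] $\Pb(n_\eps(\sigma)\ge j)\le q_N^{\,j}$, where $q_N=2Ke^{-NI(1-\eps)}$ is exponentially small.
\item[(c)] If $\sigma,\sigma'$ are at distance $d$, then $\E(X(\sigma)-X(\sigma'))^2=2N\alpha_N(1-r(d))+o(1)$.
\end{itemize}
\end{Prp}

The proof is in Appendix~\ref{app:dec}. Finally, $X$ can be replaced by a Gaussian field on any fixed set of configurations.

\begin{Prp}\label{prp:lind}
Let $N\ge3$, and let $Y=\sum_{\mu=1}^KY_\mu$ be a sum of i.i.d.\ centred fields on a finite set $\A$, with $|Y_\mu|\le2/N$ and $\E Y(\sigma)^2\le V$. Let $\Gamma$ be the centred Gaussian field with the covariance of $Y$. There is an absolute constant $C$ such that, for all $T\ge0$, $\Theta\ge1$ and $z>0$,
\[
\big|\F_T(Y;\A)-\E\F_T(\Gamma;\A)\big|\le z+CN^{-1/3}\big(\Theta\log|\A|+V\Theta^{-2}\big)
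\]
with probability at least $1-2\exp\big(-z^2/(8V+3z/N)\big)$.
\end{Prp}

The proof, in Appendix~\ref{app:lind}, uses Lindeberg's method, which was applied to spin glasses in \cite{Cha2,CH}. Here whole patterns are replaced, one at a time.

\section{Application to Dense Associative Memories}\label{sec:dam}

\subsection{Equilibrium at high storage}

We start with a fixed temperature and a bounded load.

\begin{Thm}\label{thm:eq}
Fix $T\ge0$, and suppose that $\alpha_N\to\alpha\in[0,\infty)$ and $\kappa_N\to\kappa$. Put
\[
s_j=\log2-j(\log2-\kappa),\qquad J=\max\{j\in\mathbb N:s_j\ge0\},
\]
and assume $s_j\neq0$ for $j\ge2$. Then, for each of the models (P), (G) and (E),
\begin{equation}\label{eq:main}
A_N\longrightarrow\max_{0\le j\le J}\big\{j+\Phi_T(s_j,\alpha)\big\}\qquad\text{in }L^1.
\end{equation}
Suppose moreover that $T>0$ and that the maximizer $j^*$ is unique. Then $\omega(n_\eps=j^*)\to1$ in probability for every sufficiently small $\eps$, and the entropy per neuron tends in probability to $(s_{j^*}-\alpha/(2T^2))_+$.
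\end{Thm}

\begin{proof}
Set $s_j^\eps=\log2-j(I(1-\eps)-\kappa)$, which decreases to $s_j$ as $\eps\downarrow0$. Take $\eps$ so small that Proposition~\ref{prp:dec} applies and $s_{J+1}^\eps<0$. A union bound over $\Sigma_N$ and Proposition~\ref{prp:dec}(b) give $\max n_\eps\le J$ w.h.p. In the same way, part (a) with arbitrarily large $\lambda$ gives $\max|R|=o(N)$ in probability.

Let $n_*(\sigma)$ be the number of patterns equal to $\sigma$. By \eqref{eq:dec} and Lemma~\ref{lem:corr}(c),
\begin{equation}\label{eq:two}
X+Nn_*-o(N)\le-H\le X+Nn_\eps+o(N),
\end{equation}
uniformly on $\Sigma_N$ and in probability.

\emph{Upper bound.} Fix $j\le J$ and $t>T$. We sum over the possible sets of $j$ condensed patterns, using $|y_\mu|\le2/N$, $\E e^{y_\mu/t}\ge1$ and \eqref{eq:mgf}. This gives
\[
\E\sum_\sigma\mathbf 1\{n_\eps(\sigma)\ge j\}\,e^{X(\sigma)/t}\le2^N\big(q_Ne^{2/(Nt)}\big)^j\,\E e^{X(\sigma)/t}\le\exp\Big[N\Big(s_j^\eps+\frac\alpha{2t^2}+o(1)\Big)\Big].
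\]
Apply Markov's inequality, the bound $\F_T\le\F_t$ and \eqref{eq:two}, and then optimize over $t$. In probability,
\begin{equation}\label{eq:restr}
N^{-1}\F_T(-H;\{n_\eps=j\})\le j+\Phi_T(s_j^\eps,\alpha)+o(1).
\end{equation}
There are at most $J+1$ such sets. Letting $\eps\downarrow0$ gives the upper bound in \eqref{eq:main}.

\emph{Lower bound.} Write $X=X'+X''$, where $X'$ contains the first $K'=\lceil K/N\rceil$ patterns. Their load is $O(1/N)$, so the remaining patterns have load tending to $\alpha$. By \eqref{eq:mgf} with large $|\lambda|$ and a union bound, $\max|X'|=o(N)$ in probability.

Let $\A_j$ be the set of configurations that equal at least $j$ of the first $K'$ patterns. We claim that $|\A_j|\ge e^{Ns_j-o(N)}$ w.h.p. This is clear if $j=0$, or if $j=1$ and $\kappa=0$. In all other cases $\kappa>0$ and $s_j>0$, and
\[
\E|\A_j|\ge2^N\binom{K'}j2^{-Nj}(1-2^{-N})^{K'}=e^{Ns_j-o(N)}.
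\]
Given that $k$ of these patterns equal $\sigma$, the number equal to $\sigma'\ne\sigma$ is binomial with $K'-k$ trials and success probability $1/(2^N-1)$. Hence the events $\{\sigma\in\A_j\}$ and $\{\sigma'\in\A_j\}$ are negatively correlated. So $\operatorname{Var}|\A_j|\le\E|\A_j|$, and Chebyshev's inequality proves the claim.

Condition on the first $K'$ patterns and fix $\delta\in(0,1/2)$. A Hamming ball of radius $\delta N$ has at most $e^{N\delta'}$ points, where $\delta'=\log2-I(1-2\delta)$. A greedy choice therefore gives a set $\A\subset\A_j$ of size $\lceil e^{N(s_j-2\delta')_+}\rceil$ whose mutual distances lie in $[\delta N,(1-\delta)N]$.

The field $X''$ is independent of $\A$. By Lemma~\ref{lem:corr}(b) and Proposition~\ref{prp:dec}(c), its increments between distinct points of $\A$ have variance $2N(\alpha+o(1))$. Apply Proposition~\ref{prp:lind} with $\Theta=1$ and $V=O(N)$, compare with independent Gaussians by Lemma~\ref{lem:sf}, and use Lemma~\ref{lem:rem}. Together with \eqref{eq:two}, this yields
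\[
A_N\ge j+\Phi_T\big((s_j-2\delta')_+,\alpha\big)-o(1)
\]
in probability. Letting $\delta\downarrow0$ proves \eqref{eq:main} in probability.

\emph{Conclusion.} We have $|A_N|\le T\log2+N^{-1}\max(|X|+|R|+Nn_\eps)$. By \eqref{eq:mgf}, Proposition~\ref{prp:dec} and a union bound, $\Pb(|A_N|>u)\le e^{N(C-cu)}$ for some $c,C>0$ and all $u$. So $A_N$ is uniformly integrable, and it converges in $L^1$.

If $j^*$ is unique and $\eps$ is small, \eqref{eq:restr} shows that each set $\{n_\eps=j\}$ with $j\neq j^*$ has exponentially small weight. Finally, $A_N$ is convex in $T$ and its limit is differentiable at $T$. Hence the entropy per neuron $\partial_TA_N$ converges to $\partial_T\Phi_T(s_{j^*},\alpha)=(s_{j^*}-\alpha/(2T^2))_+$.
\end{proof}

\begin{Cor}\label{cor:phase}
For $1\le j\le J$, let
\[
\Lambda_j=\int_{s_j}^{s_{j-1}}\max\Big\{T,\sqrt{\frac\alpha{2s}}\Big\}\,ds.
\]
If no $\Lambda_j$ equals $1$, then the maximizer in \eqref{eq:main} is unique and $j^*=\#\{j:\Lambda_j<1\}$. If $\kappa=0$, and in particular if $p=o(N)$, then $J=1$, and $\Lambda_1<1$ exactly when
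\begin{equation}\label{eq:eqline}
\alpha<\frac{\chi(2T\log2)}{2\log2}.
\end{equation}
\end{Cor}

\begin{proof}
The integrand is $\partial_s\Phi_T(s,\alpha)$. So consecutive terms in \eqref{eq:main} differ by $1-\Lambda_j$, which is nonincreasing in $j$. If $\kappa=0$, then $\Lambda_1=\Phi_T(\log2,\alpha)$, and we apply \eqref{eq:level}.
\end{proof}

The equilibrium diagram therefore consists of the following regions.
\begin{itemize}
\item If $\Lambda_1>1$ and $\alpha<2T^2\log2$, the network is ergodic: no pattern is condensed and the entropy is positive.
\item If $\Lambda_1>1$ and $\alpha>2T^2\log2$, it is a spin glass: no pattern is condensed and the entropy per neuron vanishes.
\item If $\Lambda_1<1$, it retrieves $j^*\ge1$ patterns. For (G) at $T=0$, \eqref{eq:eqline} is Gardner's threshold, since $\alpha=2\alpha_G$.
\end{itemize}

\begin{Rmk}
When $\kappa>\frac12\log2$, some configurations are stored several times. They form deeper wells, and $J\ge2$. If $\alpha>0$, then $\kappa=\kappa_c$. At $T=0$, the numbers $\Lambda_j=\sqrt{2\alpha}(\sqrt{s_{j-1}}-\sqrt{s_j})$ increase strictly with $j$, so all $J$ retrieval phases appear as $\alpha$ decreases. For the standard exponential model ($\gamma=1$), their number is $J=\lfloor\log2/\log(1+e^{-4})\rfloor=38$.
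\end{Rmk}

\subsection{The retrieval region}

Patterns remain metastable far beyond the line \eqref{eq:eqline}. The relevant distances are of order $N/p$, and the relevant loads and temperatures are of order $p/\log p$. The same scales govern shattering in the Gaussian $p$-spin model \cite{ElA}.

\begin{Def}\label{def:scale}
Let $\Theta=p/\log p$ and $M=N/\Theta$. In this subsection we assume that
\[
\alpha_N/\Theta\to a\in[0,\infty),\qquad T/\Theta\to\tau\in[0,\infty),
\]
which includes the case $T=0$. We define
\[
U(x)=\Phi_\tau\big(x,\,a(1-e^{-2\vartheta x})\big)-(1-e^{-2x}),\qquad x\ge0.
\]
\end{Def}

Note that $M=o(N)$ and $e^{-M}=p^{-N/p}$. Since $p^{-1}\log p$ decreases in $p$, we also have $\log N\le(\gamma+1)M$ for large $N$.

\begin{Thm}\label{thm:pot}
For all $x_1,\eta>0$ there is $c>0$ such that, for large $N$ and every $1\le d\le x_1N/p$, with $x=pd/N$,
\begin{align}
\Pb\big(\Delta_d>N[U(x)+\eta]\big)&\le p^{-cN/p},\label{eq:up}\\
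\Pb\big(\Delta_d<N[U(x)-\eta x]\big)&\le p^{-cd}.\label{eq:low}
\end{align}
If $a+\tau>0$, there is $x_1$, depending only on $a,\tau,\gamma,\vartheta$, such that for large $N$
\begin{equation}\label{eq:far}
\Pb\big(\Delta_d\le0\text{ for some }x_1N/p<d\le N/2\big)\le p^{-N/p}.
\end{equation}
\end{Thm}

\begin{proof}
Condition on $\xi^1$, and apply Proposition~\ref{prp:dec} to the patterns $2,\dots,K$, whose load is $\alpha_N-o(1)$. With $X$ and $R$ referring to these patterns, let $Y(\sigma)=X(\sigma)-X(\xi^1)$. Its summands are centred and bounded by $2/N$. Let $\Gamma$ be the Gaussian field with the covariance of $Y$. By Lemma~\ref{lem:corr}(a) and Proposition~\ref{prp:dec}(c), configurations at distance $1\le d'=O(N/p)$ satisfy, uniformly,
\begin{equation}\label{eq:incr}
\E(\Gamma(\sigma)-\Gamma(\sigma'))^2=2N\Theta\,(a+o(1))\,(1-e^{-\vartheta pd'/N}).
\end{equation}

Take a deterministic set $\A\subset S_d$ with $\log|\A|=O(M)$, a number $V\ge\max_\A\E Y^2$, and $z>0$. By Proposition~\ref{prp:dec}, outside an event of probability $e^{-c_1N}+4|\A|e^{-z}$ with $c_1>0$, no pattern $\mu\ge2$ is condensed on $\A\cup\{\xi^1\}$ and $|R|\le z$ on this set. The first pattern contributes $-N[1-f(1-2d/N)]$ to $H(\xi^1)-H(\sigma)$. Hence Proposition~\ref{prp:lind} gives
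\begin{multline}\label{eq:key}
\Big|\F_T(-H;\A)+H(\xi^1)-\E\F_T(\Gamma;\A)+N[1-f(1-2d/N)]\Big|\\
\le3z+CN^{-1/3}\big(\Theta\log|\A|+V\Theta^{-2}\big)
\end{multline}
outside an event of probability at most
\begin{equation}\label{eq:prob}
e^{-c_1N}+4|\A|e^{-z}+2\exp\big(-z^2/(8V+3z/N)\big).
\end{equation}
Below, the limits given by Lemma~\ref{lem:rem} are uniform in $d$. Indeed, its parameters stay bounded, so any sequence of radii has a subsequence along which they converge.

\emph{Proof of \eqref{eq:up}.} Take $\A=S_d$, so that $\log|\A|\le d\log(eN/d)\le(x+o(1))M$. Two points of $S_d$ are at distance at most $2d$. By \eqref{eq:incr}, the increments of $\Gamma$ are dominated by those of independent Gaussians with variance $\Theta^2M[a(1-e^{-2\vartheta x})+o(1)]$. Lemmas~\ref{lem:sf} and~\ref{lem:rem} give
\[
\E\F_T(\Gamma;S_d)\le N\big[\Phi_\tau(x,a(1-e^{-2\vartheta x}))+o(1)\big].
\]
Use \eqref{eq:key} with $z=\eta N/4$ and $V=O(N\Theta)$, together with Lemma~\ref{lem:corr}(a). The last term of \eqref{eq:key} is $o(N)$, and \eqref{eq:prob} is at most $e^{-cM}$. This proves \eqref{eq:up}.

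\emph{A product subset of the sphere.} Let $1\le k\le d\le N/2$ with $k=O(N/p)$, and put $y=pk/N$ and $n=\lfloor\Theta\rfloor$. Since $kn=o(N)$, we can choose a set of $d-k$ sites and, outside it, $k$ disjoint blocks of $n$ sites. Let $\A_{d,k}\subset S_d$ consist of the configurations obtained from $\xi^1$ by flipping the $d-k$ chosen sites and one site in each block. Then $\log|\A_{d,k}|\le k\log p$.

Two such configurations that differ in $l$ blocks are at distance $2l$. By concavity,
\[
1-e^{-2\vartheta pl/N}\ge\frac lk\,(1-e^{-2\vartheta y}).
\]
Attach independent standard Gaussians $g_i$ to the sites of the blocks. Let $\Gamma'(\sigma)$ be $\sqrt w$ times the sum of the $g_i$ over the $k$ flipped block sites. Its increments have variance $2wl$. By \eqref{eq:incr}, they are dominated by those of $\Gamma$ for a choice
\[
w=\Theta^2\log p\;(a-o(1))_+\,\frac{1-e^{-2\vartheta y}}y .
\]
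The partition function of $\Gamma'$ is a product of $k$ REMs with $n$ levels each, and $\log n\sim\log p$. Apply Lemma~\ref{lem:sf}, and then Lemma~\ref{lem:rem} with $\log p$ in the role of $M$. Using $kp=Ny$ and \eqref{eq:hom}, we obtain
\begin{equation}\label{eq:prod}
\E\F_T(\Gamma;\A_{d,k})\ge N\big[\Phi_\tau(y,a(1-e^{-2\vartheta y}))-o(y)\big].
\end{equation}

\emph{Proof of \eqref{eq:low}.} Take $\A=\A_{d,d}$ and $z=\eta pd/4=\eta Nx/4$. By \eqref{eq:incr} we may take $V=O(\Theta pd)$. The last term of \eqref{eq:key} is then $o(pd)$, and \eqref{eq:prob} is at most $e^{-cd\log p}$. By Lemma~\ref{lem:corr}(a), $1-f(1-2d/N)=1-e^{-2x}+o(x)$. Since $\A\subset S_d$, \eqref{eq:key} and \eqref{eq:prod} prove \eqref{eq:low}.

\emph{Proof of \eqref{eq:far}.} Take $\A=\A_{d,k}$ with $k=\lceil x_1N/p\rceil$. Since $|r|\le1$, we may take $V=5(a+1)N\Theta$, whatever $x_1$ is. Choose $z=\eta_0N$ with $\eta_0^2=41(a+1)(\gamma+3)$. For large $N$, \eqref{eq:prob} is at most $3e^{-(\gamma+3)M}$, and its sum over $d$ is at most $e^{-M}$. Outside the corresponding event, \eqref{eq:key}, \eqref{eq:prod} and $f\ge-1$ give
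\[
\Delta_d\ge N\big[\Phi_\tau(x_1,a(1-e^{-2\vartheta x_1}))-3\eta_0-3\big].
\]
If $a+\tau>0$, the right-hand side is positive for large $x_1$.
\end{proof}

We can now locate the boundary of the retrieval region.

\begin{Thm}\label{thm:reg}
Let $\mathcal R=\{(a,\tau)\in[0,\infty)^2:a<a_c(\tau)\}$, where
\[
a_c(\tau)=\frac{\chi(\tau)}\vartheta\quad\text{if }\gamma=0,\qquad
a_c(\tau)=\frac{(1-e^{-2\gamma})^2}{2\gamma\tanh^2h}\;\chi\Big(\frac{2\gamma\tau}{1-e^{-2\gamma}}\Big)\quad\text{if }\gamma>0.
\]
\begin{itemize}
\item[(a)] If $(a,\tau)\in\mathcal R$, there are $c>0$ and a radius $d=O(N/p)$ such that $\Delta_d\le-cN$ with probability at least $1-p^{-cN/p}$, for large $N$. If $\gamma>0$, one can take $d=1$.
\item[(b)] If $(a,\tau)\notin\overline{\mathcal R}$, then w.h.p.\ $\Delta_d>0$ for all $1\le d\le N/2$.
\end{itemize}
\end{Thm}

\begin{proof}
By \eqref{eq:level}, for $x>0$ we have $U(x)<0$ if and only if $a<a_*(x)$, where
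\[
a_*(x)=\frac{\tanh x}{2x}\cdot\frac{1-e^{-4x}}{1-e^{-2\vartheta x}}\cdot\chi\Big(\frac{2\tau x}{1-e^{-2x}}\Big).
\]
All three factors are nonnegative and nonincreasing in $x$. For the second one, this follows from $\vartheta\le2$: its logarithmic derivative is $4/(e^{4x}-1)-2\vartheta/(e^{2\vartheta x}-1)$, and $b/(e^{bx}-1)$ decreases in $b$. Moreover $\lim_{x\downarrow\gamma}a_*(x)=a_c(\tau)$, because $1-e^{-2\vartheta\gamma}=\tanh^2h$ when $\gamma>0$.

If $a<a_c(\tau)$, then $U(x)<0$ for $x=\gamma$ when $\gamma>0$, and for some small $x>0$ when $\gamma=0$. Apply \eqref{eq:up} with $d=1$ in the first case and $d=\lfloor xN/p\rfloor$ in the second. This proves (a).

If $(a,\tau)\notin\overline{\mathcal R}$, then $(\lambda^2a,\lambda\tau)\notin\mathcal R$ for some $\lambda\in(0,1)$. By \eqref{eq:hom},
\[
U(x)\ge(\lambda^{-1}-1)(1-e^{-2x})\qquad\text{for all }x\ge\gamma.
\]
Take $x_1$ as in \eqref{eq:far}. For small $\eta$ and large $N$, we get $U(x)\ge2\eta x$ at every $x=pd/N\le x_1$. By \eqref{eq:low} and \eqref{eq:far}, the probability that (b) fails is at most $\sum_{d\ge1}p^{-cd}+p^{-N/p}\to0$.
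\end{proof}

\begin{Rmk}
Outside $\mathcal R$ and for $\gamma=0$, the function $U$ is in fact nondecreasing, so the limit profile has no barrier relative to an inner sphere either. To see this, write $U$ as an infimum over $t>\tau$ of smooth functions. With $t'=te^{2x}$, each of them has derivative
\[
t+\frac{a\vartheta}te^{-2\vartheta x}-2e^{-2x}\ge e^{-2x}\Big(t'+\frac{a\vartheta}{t'}-2\Big)\ge0,
\]
where we used $\vartheta\le2$ and $a\vartheta\ge\chi(\tau)$.
\end{Rmk}

\begin{Rmk}
A barrier bounds the lifetime of the memory from below. Let $T>0$, and consider a continuous-time single-flip dynamics that is reversible for $\omega$, has rates at most $1$, and starts at $\xi^1$. By reversibility, its law is at most $\omega(\cdot)/\omega(\xi^1)$ at all times. Each point of $S_d$ has $d$ neighbours in $S_{d-1}$, so the expected number of jumps from $S_{d-1}$ to $S_d$ before time $t$ is at most $t\,d\,e^{\Delta_d/T}$. In $\mathcal R$, the network therefore keeps $m_1=1-O(1/p)$ for a time $e^{c'N/T}$, w.h.p., for some $c'>0$.
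\end{Rmk}

We now return to a fixed order, which is the setting of \cite{Gar,New,AFM}.

\begin{Def}
Fix $p$ and $T$. A load $\alpha$ is \emph{retrievable} if, whenever $\alpha_N\to\alpha$, there are $\delta\in(0,1/2]$ and $c>0$ such that $\Delta_{\lfloor\delta N\rfloor}\le-cN$ w.h.p. The capacity $\alpha_c(p,T)$ is the supremum of the $\alpha_0\ge0$ such that every load in $[0,\alpha_0)$ is retrievable.
\end{Def}

\begin{Cor}\label{cor:fixed}
For every $\tau\ge0$, as $p\to\infty$ through even values,
\[
\frac{\log p}p\;\alpha_c\Big(p,\frac{\tau p}{\log p}\Big)\longrightarrow
\begin{cases}\chi(\tau)&\text{for (P)},\\ \chi(\tau)/2&\text{for (G)}.\end{cases}
\]
In particular, the critical number of patterns at $T=0$ is
\begin{equation}\label{eq:cap}
\frac{(1+o_p(1))\,N^{p-1}}{2\,(2p-3)!!\,\log p}\quad\text{for (P)},\qquad
\frac{(1+o_p(1))\,N^{p-1}}{2\,(p-1)!\,\log p}\quad\text{for (G)}.
\end{equation}
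\end{Cor}

\begin{proof}
Let $T=\tau\Theta$ and $0\le a_1<\chi(\tau)/\vartheta$. Choose $x,\eta>0$ such that $U(x)<-3\eta$ for $a=a_1$, and hence for all $a\le a_1$. We claim that there are $c,p_0>0$ such that
\[
\Pb\big(\Delta_{\lfloor xN/p\rfloor}>-\eta N\big)\le p^{-cN/p}\qquad\text{whenever }p\ge p_0,\ N\ge p_0p,\ \alpha_N\le a_1\Theta.
\]
Otherwise, for each $k$ there is a counterexample with $c=1/k$ and $p_0=k$. A subsequence of these satisfies Definitions~\ref{def:model} and~\ref{def:scale} with $\gamma=0$ and $a\le a_1$, and contradicts \eqref{eq:up}. Thus $\alpha_c\ge a_1\Theta$ for $p\ge p_0$.

Now let $a_2>\chi(\tau)/\vartheta$. Apply the same argument to \eqref{eq:low} and \eqref{eq:far}, using the bound $U(x)\ge2\eta x$ from the proof of Theorem~\ref{thm:reg}. It gives $c,p_0>0$ such that
\[
\Pb(\Delta_d\le0)\le p^{-c\min\{d,N/p\}}\qquad(1\le d\le N/2)
\]
whenever $p\ge p_0$, $N\ge p_0p$ and $|\alpha_N/\Theta-a_2|\le1/p_0$. For such a fixed $p$ there is, w.h.p., no barrier at any macroscopic distance. Hence $\alpha_c\le a_2\Theta$. Formula \eqref{eq:cap} follows from Remark~\ref{rmk:load}.
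\end{proof}

At fixed $p$, the failure probability in the first half of this proof is exponentially small in $N$. The barriers then exist around all $K$ patterns simultaneously. The same diagonal argument shows that \eqref{eq:main} holds, with $\kappa=0$, when $N\to\infty$ first and $p\to\infty$ afterwards.

\begin{Rmk}
For (G), \eqref{eq:cap} reads $\alpha_G\sim p/(4\log p)$, which is Gardner's RS prediction \cite{Gar}. For (P), it is the error-free estimate of \cite{KH} with $\log N$ replaced by $\log p$. The same expression was derived in \cite{MSM}, at a physical level of rigour, for an asymmetric network that retrieves sequences.

The critical ratio $K/N^{p-1}$ tends to zero as $p$ grows. The increase of the critical load with $p$ reported in \cite{AFM} therefore holds, for large $p$, for the load $\alpha$ used here but not for that ratio. The factor $(2p-1)!!$ between the two is lost if the products of pattern entries are treated as independent variables.
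\end{Rmk}

\begin{Rmk}
Consider (E) with $p=\gamma N$ and $T=0$. By Theorem~\ref{thm:reg} with $d=1$, if $K/K_c$ tends to a finite limit, then w.h.p.\ $\xi^1$ is a strict local minimum when this limit is below $1$, and is not when it is above $1$. Here
\[
K_c=\frac1{2\log N}\Big(\frac{1+e^{-4\gamma}}{1+e^{-2\gamma}}\Big)^2\Big(\frac2{1+e^{-4\gamma}}\Big)^N .
\]
This proves the scaling obtained in \cite{AABS} by a signal-to-noise approximation, and it determines the constant.
\end{Rmk}

\section{Conclusions}

For DAMs of large order we have determined the equilibrium phases and the boundary of the retrieval region without assuming replica symmetry. The Gaussian nature of the cross-talk and the number of retrieved patterns are proved along the way. Equilibrium is decided at loads and temperatures of order one, while barriers survive up to the scale $p/\log p$. Self-interactions halve the rate at which the cross-talk decorrelates, and so they double the critical value of $\alpha$. At exponential storage, phases with several coinciding patterns appear.

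Two questions are left open. We have not computed the corrections at finite $p$. Also, the absence of barriers outside the retrieval region is a static statement, and we have not proved that the dynamics leaves the pattern quickly there.

\appendix

\section{Proof of Lemma~\ref{lem:corr}}\label{app:corr}

\paragraph{Model (E).} Here $f>0$, $f(1-2d/N)=e^{-2x}$ and $r(d)=\cosh(2p/N)^{-d}$. All the claims follow.

\paragraph{Model (P).} Part (c) is clear. The first claim in (a) follows from $p\log(1-2d/N)=-2x(1+O(1/p))$.

Let $\nu_n$ be the $2p$-th moment of a sum of $n$ independent signs. Let $B$ and $B'$ be independent sums of $N-d$ and $d$ signs. Then
\[
r(d)=\frac{\E(B^2-B'^2)^p}{\E(B+B')^{2p}}=\sum_{l=0}^p\pi_l\,(-1)^l\frac{\binom pl}{\binom{2p}{2l}},\qquad
\pi_l=\binom{2p}{2l}\frac{\E B^{2p-2l}\,\E B'^{2l}}{\nu_N}.
\]
The $\pi_l$ are nonnegative and sum to one, with $\pi_0=\nu_{N-d}/\nu_N$ and $\pi_p=\nu_d/\nu_N$. For $0<l<p$ we have $\binom{2p}{2l}\ge\binom pl^2\ge p\binom pl$. Since $p$ is even,
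\begin{equation}\label{eq:rpi}
1-r(d)=(1+O(1/p))(1-\pi_0-\pi_p).
\end{equation}

The number $\nu_n$ counts the \emph{even words}: words of length $2p$ on $n$ letters in which each letter occurs an even number of times. Let $\nu_n'$ count those of length $2p-2$. Deleting the first letter and its next occurrence gives $\nu_n\le n(2p-1)\nu'_n$. Inserting a new letter exactly twice gives $\nu_{n+1}\ge\nu_n+\binom{2p}2\nu_n'$. Hence $\nu_{n+1}\ge(1+p/n)\nu_n$, and
\begin{equation}\label{eq:pi}
\pi_0\le(1+p/N)^{-d},\qquad\pi_p\le(1+p/N)^{-(N-d)}.
\end{equation}
Since $(1+p/N)^N\ge1+p$, \eqref{eq:rpi} and \eqref{eq:pi} prove (b).

For (a), take a uniform even word on $N$ letters and a fixed set of $d$ letters. Then $\pi_0$ is the probability that the word avoids this set, and $\pi_p$ is the probability that it uses no other letter. Looking at the first letter gives $\pi_p\le d/N=x/p$, which is $o(1-e^{-\vartheta x})$.

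Suppose that $\gamma=0$. An even word uses at most $p$ distinct letters, so symmetry gives $\pi_0\ge(1-d/(N-p))^p$. Together with \eqref{eq:pi}, this shows $\pi_0=e^{-x(1+o(1))}$ uniformly. Now (a) follows from \eqref{eq:rpi}.

Suppose that $\gamma>0$. Then $d$ is bounded, so it suffices to show that $\nu_{n-1}/\nu_n\to1/\cosh h$ when $N-n$ is fixed. Let $S$ be a sum of $n-1$ signs, and put
\[
\phi(S)=\tfrac12\big[(S+1)^{2p}+(S-1)^{2p}\big]\ge S^{2p},
\]
so that $\nu_n=\E\phi(S)$. Tilt the law of $S$ by $\phi$. By Stirling's formula, $|S|/N$ then converges in probability to the minimizer $m_*$ of the strictly convex function $I(m)-2\gamma\log m$. It satisfies $\operatorname{artanh}m_*=2\gamma/m_*$, and this common value is $h$. The ratio $\nu_{n-1}/\nu_n$ is the tilted mean of $S^{2p}/\phi(S)\le1$. By bounded convergence it tends to $1/\cosh(2\gamma/m_*)=1/\cosh h$.

\paragraph{Model (G).} Orthogonality of the monomials gives $r(d)=f(1-2d/N)=\E(-1)^W$. Here $W$ is the size of the intersection of a fixed $d$-set with a uniform $p$-set. To prove (a), we may pass to a subsequence on which $x$ converges.

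If the limit of $x$ is positive, then $d\to\infty$ and the factorial moments $(p)_k(d)_k/(N)_k$ of $W$ tend to those of a Poisson law. Hence $\E(-1)^W-e^{-2x}\to0$. If $x\to0$, use $\E W=x$ and $\E W(W-1)\le x^2$. They give $x-x^2\le\Pb(W\text{ odd})\le x$, so $1-\E(-1)^W\sim2x$. This proves (a).

For the rest we use the following known bound on Krawtchouk polynomials (see \cite{DILV}):
\begin{equation}\label{eq:kraw}
|f(m)|\le\Big(m^2+(1-m^2)\frac pN\Big)^{p/2}.
\end{equation}
We recall a proof. Let $e_k$ be the $k$-th elementary symmetric mean of the numbers $\xi_i\sigma_i$. Thus $e_1=m$, $e_2=(Nm^2-1)/(N-1)$ and $e_p=f(m)$. Differentiate $\prod_i(z+\xi_i\sigma_i)$ exactly $N-p$ times. By Rolle's theorem,
\[
\sum_{k=0}^p\binom pk e_kz^{p-k}=\prod_{k=1}^p(z+b_k)
\]
with real $b_k$. Hence $f(m)=\prod_kb_k$, and
\[
\frac1p\sum_kb_k^2=pe_1^2-(p-1)e_2=m^2+(1-m^2)\frac{p-1}{N-1}.
\]
The arithmetic--geometric mean inequality gives \eqref{eq:kraw}.

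For $d\le N/2$, \eqref{eq:kraw} implies $|f(1-2d/N)|\le e^{-x(1-p/N)}$. Since $f$ is even, this proves (b). Combined with (a) for arbitrarily large $x_1$, it also proves (c). \qed

\section{Proof of Proposition~\ref{prp:dec}}\label{app:dec}

Part (b) follows from the Chernoff bound $\Pb(|m|>1-\eps)\le2e^{-NI(1-\eps)}$ and a union bound over sets of $j$ patterns.

Let $\mathcal M=\{|f(m)|>N^{-2},\ |m|\le1-\eps\}$. We claim that, for fixed $\lambda>0$ and large $N$,
\begin{equation}\label{eq:tail}
K\,\E\big[e^{\lambda N|f|};\mathcal M\big]\le e^{-N^{1/3}}.
\end{equation}
For (E), the event $\mathcal M$ is empty for large $N$.

For (P) and (G) we have $|f|\le(m^2+\varrho)^{p/2}$, with $\varrho=0$ for (P) and $\varrho=p/N\to0$ for (G), by \eqref{eq:kraw}. For large $N$, $m^2+\varrho\le1-\eps$ on $\mathcal M$. So $\mathcal M$ is empty unless $p\le4\eps^{-1}\log N$, which we now assume. Since $\E f^2\ge N^{-p}$ and $\alpha_N=O(N)$, we get $K=e^{O(\log^2N)}$.

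On $\mathcal M$, and for $p\ge8$, we have $m^2+\varrho>N^{-4/p}\ge N^{-1/2}$. Hence $m^2\ge\frac12N^{-1/2}\ge\varrho$ for large $N$, and
\[
\lambda|f|\le2\lambda(1-\eps)^{p/2-1}m^2\le m^2/4 .
\]
Each of the $N+1$ values of $m$ has probability at most $e^{-Nm^2/2}$. The left-hand side of \eqref{eq:tail} is therefore at most $K(N+1)e^{-\sqrt N/8}$, which proves the claim.

From \eqref{eq:tail} and the Chernoff bound, $KN^2\,\Pb(f\ne\hat f)\to0$. Truncation therefore changes $KN\,\E f$ and $KN^2\,\E[f(m_1(\sigma))-f(m_1(\sigma'))]^2$ by $o(1)$. The second quantity equals $2N\alpha_N(1-r(d))$, which gives (c). The first estimate gives
\[
|R(\sigma)|\le N\sum_\mu|f(m_\mu(\sigma))|\,\mathbf 1\{m_\mu(\sigma)\in\mathcal M\}+o(1).
\]
By independence and \eqref{eq:tail}, $\E e^{\lambda|R(\sigma)|}\le e^{o(1)}\big(1+\E[e^{\lambda N|f|};\mathcal M]\big)^K\to1$. This is (a). \qed

\section{Proof of Proposition~\ref{prp:lind}}\label{app:lind}

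By \eqref{eq:sand}, we may assume $T\ge\Theta N^{-1/3}$ at a cost of $2\Theta N^{-1/3}\log|\A|$. Put
\[
W_\mu=Y_\mu/T,\qquad b=\frac2{NT}\le1,\qquad v=\max_\sigma\E W_1(\sigma)^2 .
\]
Then $|W_\mu|\le b$, $v\le b^2$ and $Kv\le V/T^2$.

\paragraph{Means.} Replace the $W_\mu$, one at a time, by independent centred Gaussian fields with the same covariance. At each step, let $\langle\cdot\rangle$ be the Boltzmann average defined by the other $K-1$ fields. It is independent of the field $W$ being replaced. We must compare the means of $\psi(1)$, where $\psi(t)=\log\langle e^{tW}\rangle$.

We have $\psi(0)=0$, and the means of $\psi'(0)=\langle W\rangle$ and $\psi''(0)=\langle W^2\rangle-\langle W\rangle^2$ agree for the two fields. The derivative $\psi'''(t)$ is a third central moment under the tilted measure. Jensen's inequality therefore gives, for $t\in[0,1]$,
\[
|\psi'''(t)|\le8\,\big\langle|W|^3e^{t(W-\langle W\rangle)}\big\rangle .
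\]
For the bounded field, the mean of the right-hand side is at most $8e^2bv$. For the Gaussian field, $W(\sigma)-\langle W\rangle$ is conditionally Gaussian with variance at most $4v$. By Cauchy--Schwarz, the mean is then at most $8\sqrt{15}\,v^{3/2}e^{4v}\le8\sqrt{15}\,e^4bv$. Taylor's formula with integral remainder, summed over $\mu$, yields
\[
\big|\E\F_T(Y;\A)-\E\F_T(\Gamma;\A)\big|\le C'\,TKbv\le\frac{2C'V}{NT^2}\le2C'N^{-1/3}V\Theta^{-2}
\]
for an absolute constant $C'$.

\paragraph{Fluctuations.} Removing $Y_\mu$ changes $\F_T(Y;\A)$ by $D_\mu=T\log\langle e^{W_\mu}\rangle$, where the average is independent of $Y_\mu$. We have $|D_\mu|\le2/N$. Also,
\[
\langle W_\mu\rangle\le\log\langle e^{W_\mu}\rangle\le\langle e^{W_\mu}-1\rangle\le2\langle|W_\mu|\rangle,
\]
so the mean of $D_\mu^2$ over $Y_\mu$ is at most $4T^2v$.

Reveal $Y_1,\dots,Y_K$ in turn. The $\mu$-th increment of the Doob martingale of $\F_T(Y;\A)$ is
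\[
\E[D_\mu\mid Y_1,\dots,Y_\mu]-\E[D_\mu\mid Y_1,\dots,Y_{\mu-1}].
\]
These increments are bounded by $4/N$, and their conditional variances sum to at most $4V$. Freedman's inequality \cite{Fre} states that a martingale with increments bounded by $B$ and total conditional variance at most $S$ deviates from its mean by more than $z$ with probability at most $2\exp(-z^2/(2S+2Bz/3))$. Taking $B=4/N$ and $S=4V$ completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{Hop} J.~J. Hopfield, ``Neural networks and physical systems with emergent collective computational abilities,'' \emph{Proc. Natl. Acad. Sci. USA} 79, 2554, 1982.

\bibitem{AGS} D.~J. Amit, H.~Gutfreund, and H.~Sompolinsky, ``Storing infinite numbers of patterns in a spin-glass model of neural networks,'' \emph{Phys. Rev. Lett.} 55, 1530, 1985.

\bibitem{BV} P.~Baldi and S.~S. Venkatesh, ``Number of stable points for spin-glasses and neural networks of higher orders,'' \emph{Phys. Rev. Lett.} 58, 913, 1987.

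\bibitem{Gar} E.~Gardner, ``Multiconnected neural network models,'' \emph{J. Phys. A} 20, 3453, 1987.

\bibitem{KH} D.~Krotov and J.~J. Hopfield, ``Dense associative memory for pattern recognition,'' \emph{Adv. Neural Inf. Process. Syst.} 29, 2016.

\bibitem{Dem} M.~Demircigil, J.~Heusel, M.~L\"owe, S.~Upgang, and F.~Vermet, ``On a model of associative memory with huge storage capacity,'' \emph{J. Stat. Phys.} 168, 288, 2017.

\bibitem{AFM} E.~Agliari, A.~Fachechi, and C.~Marullo, ``Non-linear PDEs approach to statistical mechanics of Dense Associative Memories,'' arXiv:2203.14273, 2022.

\bibitem{AAAB} L.~Albanese, F.~Alemanno, A.~Alessandrelli, and A.~Barra, ``Replica symmetry breaking in dense neural networks,'' arXiv:2111.12997, 2021.

\bibitem{SK} Y.~Sumikawa and Y.~Kabashima, ``Testing the role of diagonal interactions in high-order Hopfield models via dynamical mean-field theory,'' arXiv:2604.03115, 2026.

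\bibitem{LM} C.~Lucibello and M.~M\'ezard, ``Exponential capacity of dense associative memories,'' \emph{Phys. Rev. Lett.} 132, 077301, 2024.

\bibitem{AABS} L.~Albanese, A.~Alessandrelli, A.~Barra, and P.~Sollich, ``Yet another exponential Hopfield model,'' arXiv:2509.06905, 2025.

\bibitem{OT} T.~Ota and M.~Taki, ``Phases in a class of associative memories via hidden neurons,'' arXiv:2609.10976, 2026.

\bibitem{BD} A.~Barra and F.~Durante, ``Existence of the thermodynamic limit for the Hopfield model,'' arXiv:2610.41938, 2026.

\bibitem{ABC} A.~Ali, J.~Boursier, H.-B. Chen, F.-H. Ho, V.~Issa, and J.-C. Mourrat, ``Free energy of the Hopfield model,'' arXiv:2611.03306, 2026.

\bibitem{New} C.~M. Newman, ``Memory capacity in neural network models: rigorous lower bounds,'' \emph{Neural Networks} 1, 223, 1988.

\bibitem{BN} A.~Bovier and B.~Niederhauser, ``The spin-glass phase-transition in the Hopfield model with $p$-spin interactions,'' arXiv:cond-mat/0108235, 2001.

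\bibitem{FP} S.~Franz and G.~Parisi, ``Recipes for metastable states in spin glasses,'' \emph{J. Phys. I France} 5, 1401, 1995.

\bibitem{Der} B.~Derrida, ``Random-energy model: an exactly solvable model of disordered systems,'' \emph{Phys. Rev. B} 24, 2613, 1981.

\bibitem{Cha1} S.~Chatterjee, ``An error bound in the Sudakov--Fernique inequality,'' arXiv:math/0510424, 2005.

\bibitem{Gue} F.~Guerra, ``Sum rules for the free energy in the mean field spin glass model,'' \emph{Fields Inst. Commun.} 30, 2001.

\bibitem{Cha2} S.~Chatterjee, ``A simple invariance theorem,'' arXiv:math/0508213, 2005.

\bibitem{CH} P.~Carmona and Y.~Hu, ``Universality in Sherrington--Kirkpatrick's spin glass model,'' \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 42, 215, 2006.

\bibitem{ElA} A.~El Alaoui, ``Near-optimal shattering in the Ising pure $p$-spin and rarity of points returned by stable algorithms,'' arXiv:2412.03511, 2024.

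\bibitem{MSM} M.~Mishima, A.~Sakata, and K.~Mimura, ``Sequential retrieval in dense associative memory: asymptotic dynamics and storage capacity,'' arXiv:2609.13987, 2026.

\bibitem{DILV} H.~Derksen, P.~Ivanov, C.~H. Lee, and E.~Viola, ``Pseudorandomness, symmetry, smoothing: I,'' arXiv:2405.13143, 2024.

\bibitem{Fre} D.~A. Freedman, ``On tail probabilities for martingales,'' \emph{Ann. Probab.} 3, 100, 1975.

\end{thebibliography}

\end{document}
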